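# Stability of the Euclidean $n$-ball under $L^p$-curvature pinching, without Sobolev or volume bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a compact Riemannian $n$-manifold whose boundary has first and second fundamental forms $\gamma$ and $\theta$, and let $p>n/2$, $q>n-1$. We show that if $\int_M|\mathrm{Rm}|^p+\int_{\partial M}|\theta-\gamma|^q$ is small compared with the area of $\partial M$, then $M$ is diffeomorphic to the Euclidean ball, with linear $L^\infty$ and $W^{2,p}$ estimates for the metric in global harmonic coordinates. There is no other hypothesis, the constants depend only on $n,p,q$, and the range of $p$ is optimal. For $n=3$ and $p=2$, this removes the a priori volume, Sobolev and trace bounds from a theorem of Graf.

## 1. Introduction

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n\ge2$ with non-empty boundary. Its curvature tensor is $\mathrm{Rm}$. On $\partial M$, the outward unit normal is $N$, the induced metric is $\gamma$, and $\theta(X,Y)=g(\nabla_XN,Y)$. For a tensor field $F$ along $\partial M$ we set
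$$\|F\|_{W^{1-1/p,p}(\partial M)}:=\inf\big\{\|\widetilde F\|_{W^{1,p}(M)}:\ \widetilde F\text{ is a smooth extension of }F\big\}.$$
For $p=2$ this is the $H^{1/2}$-norm of [Gr].

Graf [Gr] proved the following for oriented $3$-manifolds. Suppose that
$$|M|,\quad |\partial M|^{-1},\quad c_{\rm Sob},\quad \|N\|_{H^{1/2}(\partial M)}\ \le\ \Lambda, \tag{1.1}$$
where $c_{\rm Sob}$ is the best constant in $\|f-\bar f\|_{L^6}\le c_{\rm Sob}\|\nabla f\|_{L^2}$ and $\bar f$ is the mean of $f$ on $\partial M$. If $\|\mathrm{Rm}\|_{L^2}$ and $\|\theta-\gamma\|_{H^{1/2}}$ are at most $\varepsilon<\varepsilon_0(\Lambda)$, then harmonic coordinates identify $M$ with the unit ball, and $\|g_{ij}-\delta_{ij}\|_{H^2\cap L^\infty}\le C(\Lambda)\varepsilon$.

We show that no a priori bound is needed once the pinching is measured per unit of boundary area.

**Theorem 1.1.** *Let $n\ge2$, $p>n/2$ and $q>n-1$. There are $\varepsilon_0>0$ and $C$, depending only on $n,p,q$, such that if*
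$$\int_M|\mathrm{Rm}|^p+\int_{\partial M}|\theta-\gamma|^q\ \le\ \varepsilon_0\,|\partial M|, \tag{1.2}$$
*then the following hold.*

- *There is a diffeomorphism $\Phi$ from $M$ onto the closed unit ball $\mathbb B^n$ whose components are harmonic.*
- *In these coordinates,*
$$\|g_{ij}-\delta_{ij}\|_{L^\infty}\le C\big(\|\mathrm{Rm}\|_{L^p(M)}+\|\theta-\gamma\|_{L^q(\partial M)}\big). \tag{1.3}$$
- *Whenever the bracket on the right is at most $1$,*
$$\|g_{ij}-\delta_{ij}\|_{W^{2,p}}\le C\big(\|\mathrm{Rm}\|_{L^p(M)}+\|\theta-\gamma\|_{W^{1-1/p,p}(\partial M)}\big). \tag{1.4}$$

If the pinching is instead measured exactly as in [Gr], we can say which of the four bounds (1.1) are needed.

**Theorem 1.2.** *Let $n\ge2$, $p>n/2$ and $\Lambda\ge1$. There is $\varepsilon_0(n,p,\Lambda)>0$ such that if*
$$|\partial M|^{-1}\le\Lambda,\qquad \|N\|_{W^{1-1/p,p}}\le\Lambda,\qquad \|\mathrm{Rm}\|_{L^p}+\|\theta-\gamma\|_{W^{1-1/p,p}}\le\varepsilon\le\varepsilon_0,$$
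*then harmonic coordinates identify $M$ with $\mathbb B^n$, and $\|g_{ij}-\delta_{ij}\|_{W^{2,p}\cap L^\infty}\le C(n,p)\,\varepsilon$. Neither of the two bounds by $\Lambda$ can be dropped.*

**Notations.** We write $B_r$ for Euclidean balls centred at $0$, $B(x,r)$ for metric balls, $\langle F\rangle_A$ for the mean of $F$ on $A$, and $s_\pm=\max(\pm s,0)$. We fix
$$\sigma:=|\partial M|,\qquad m:=\min(2p,q+1)>n,\qquad \alpha:=1-n/m .$$
Constants $C$ depend on $n,p,q$, and on the parameters $\Lambda,L$ when these are present. A quantity is $o(1)$ if it tends to $0$ with $\varepsilon$, uniformly in $M$, for fixed parameters. We always take $\varepsilon$ small enough.

On Lipschitz domains of $\mathbb R^n$ we freely use these consequences of $p>n/2$: one has $W^{1,p}\subset L^{2p}$ and $W^{2,p}\subset C^\alpha$; the space $W^{2,p}$ is an algebra which acts on $W^{1,p}$; and it is preserved by bi-Lipschitz changes of variables bounded in $W^{3,p}$.

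**Remarks on Theorems 1.1 and 1.2.**

1. In dimension $3$, there is a numerical $\varepsilon_0$ such that $\int_M|\mathrm{Rm}|^2+\int_{\partial M}|\theta-\gamma|^3\le\varepsilon_0|\partial M|$ forces $M$ to be a ball. No derivative of $\theta$ appears in this condition.
2. For $(n,p)=(3,2)$, Theorem 1.2 is the statement of Graf recalled above, without orientability, without the bounds on $|M|$ and $c_{\rm Sob}$, and with a numerical constant in the estimate. Its conclusion gives (1.1) with a numerical $\Lambda$. Hence the higher order estimates stated in [Gr] also apply, in the coordinates used there. We do not reprove them.
3. Theorem 1.1 is false for $p\le n/2$ and for $q<n-1$, and the factor $|\partial M|$ in (1.2) has the optimal order for both small and large areas (Section 7). We do not settle the case $q=n-1$, nor whether $M$ must still be diffeomorphic to a ball when $p=n/2$.

**Outline of the proof.** Under (1.2), the manifold might a priori be a thin slab, or be collapsed everywhere, or be very large, so elliptic estimates are not available at the start. We use convexity instead. If $\rho$ is the distance to $\partial M$, then $e^{-\rho}$ is uniformly convex up to a small error in $L^m$.

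In Section 2 we prove this, and we exclude thin manifolds by applying Reilly's formula across the cut locus. In Section 3 we construct almost Euclidean immersed charts on balls which may be collapsed. In Section 4 we find an almost minimum point of $e^{-\rho}$ which has such a chart. In Section 5, Brouwer's theorem shows that this chart is injective on a sublevel set, and a continuity argument extends it through all the larger sublevel sets. Section 6 contains the linear estimates.

**Related works.** The closest result is [Gr]. Its proof uses the Sobolev constant throughout and relies on the uniformisation of the $2$-sphere. Czimek [Cz] constructed boundary charts under $L^2$-curvature bounds and a lower bound on the volume radius. Interior charts under a lower volume bound go back to Yang [Ya], and Dong and Song [DS] recently used them for asymptotically flat $3$-manifolds with small mass. See [DPW] for integral pinching of closed manifolds, and [SS] for rigidity of convex domains under pointwise curvature conditions.

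Several of our tools are borrowed.

- The weighted Riccati estimates follow [Ga, PSW, PW].
- The use of Dirichlet domains to localise an averaged hypothesis is due to Aubry [Au].
- Immersed charts appear in [PWY], and the counting of their sheets in [CGT].
- The scheme "improve, then continue" is modelled on Uhlenbeck [Uh].
- Lemma 6.1 is a simple relative of the estimates for nearly umbilical hypersurfaces in [DM, Pe].

## 2. The distance to the boundary

In Sections 2, 4 and 5 we work under one hypothesis which covers both theorems. We assume that there is a smooth function $a\ge0$ on $M$ such that
$$\int_M\mathcal R^p+\int_{\partial M}b^q\le\varepsilon\sigma,\qquad \mathcal R:=|\mathrm{Rm}|+a+|\nabla a|,\quad b:=(|\theta-\gamma|-a)_+ . \tag{2.1}$$
Theorem 1.1 corresponds to $a=0$.

Let $\rho=\operatorname{dist}(\cdot,\partial M)$ and $M_t=\{\rho\le t\}$. The function $\rho$ is locally semiconcave. It is smooth outside the cut locus $\mathcal C$, which is a compact null subset of the interior. We parametrise $M\setminus\mathcal C$ by $\exp_x(-tN)$, with $x\in\partial M$ and $0\le t<\ell(x)$. The volume element is $J(x,t)\,dt\,dx$, and a prime denotes $\partial_t$.

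Let $\lambda$ be the largest eigenvalue of $\nabla^2\rho$ on $(\nabla\rho)^\perp$, and put
$$\psi:=(\lambda+1-a)_+ .$$
We have $\nabla^2\rho=-\theta$ at $t=0$. Together with the Riccati equation, this gives
$$\lambda(0)\le-1+a+b,\qquad \lambda'\le-\lambda^2+|\mathrm{Rm}|\ \text{ a.e.},\qquad J'\le(n-1)\lambda J. \tag{2.2}$$

### 2.1 Estimates along normal geodesics

Set $\ell_4=\min(\ell,4)$ and $E(x)=b^{m-1}+\int_0^{\ell_4}\mathcal R^{m/2}J\,dt$.

**Lemma 2.1.** *Along each normal geodesic,*
$$\sup_{[0,\ell_4)}\psi^{m-1}J+\int_0^{\ell_4}\Big(\psi^mJ+\psi^{m-1}(J')_-+(J')_+\Big)dt\le CE. \tag{2.3}$$
*In particular $J\le1+CE$ on $[0,\ell_4)$. Moreover, $J(t)\le CE$ for $2\le t<\ell_4$.*

*Proof.* Where $\psi>0$ we have $\psi'\le-\lambda_+^2+\mathcal R$. Hence
$$(\psi^{m-1}J)'+\psi^{m-1}(J')_-\le\psi^{m-2}J\big[-(m-1)\lambda_+^2+(n-1)\psi\lambda_++(m-1)\mathcal R\big].$$
We have $2\psi\lambda_+\le\psi^2+\lambda_+^2$ and $\lambda_+^2\ge(\psi-1)_+^2\ge\psi^2-2\psi$. So the bracket is at most $-(m-n)\psi^2+2m\psi+(m-1)\mathcal R$. By Young's inequality,
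$$(\psi^{m-1}J)'+\psi^{m-1}(J')_-+\tfrac{m-n}2\,\psi^mJ\le2m\,\psi^{m-1}J+C\mathcal R^{m/2}J .$$
Since $\psi(0)\le b$, Gronwall's lemma bounds the first three terms of (2.3). For the fourth, note that
$$(J')_+\le(n-1)(\psi+a-1)_+J\le C(\psi^m+a^{m/2})J,$$
because $\psi+a>1$ forces $\max(\psi,a)>1/2$.

Now suppose that $\ell>2$, and let $j=\min_{[0,2]}J$. Then $b^{m-1}+\int_0^2\mathcal R^{m/2}dt\le E/j$. Also $a(0)\le\int_0^1(a+|a'|)\,dt\le\int_0^2\mathcal R\,dt$. If $E/j$ were smaller than a suitable constant, (2.2) would give
$$-\lambda(t)\ge y(t):=\tfrac34+\int_0^t\lambda^2\qquad\text{on }[0,2].$$
Then $y'\ge y^2$, so $y$ would blow up by the time $4/3$. This is impossible, and therefore $j\le CE$. For $t\ge2$ we conclude that $J(t)\le j+\int(J')_+\le CE$. ∎

**Corollary 2.2.** *We have $\int_{\partial M}E=o(1)\sigma$, and*
$$|M_t|\le(1+o(1))\,t\sigma\quad(t\le4),\qquad \int_{M_4}\psi^m+|\{2\le\rho\le4\}|=o(1)\sigma .$$

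*Proof.* Let $\mathcal E=\int_{\partial M}E$. Lemma 2.1 gives $|M_t|\le t(\sigma+C\mathcal E)$. By Hölder's inequality and (2.1),
$$\mathcal E\le\varepsilon^{(m-1)/q}\sigma+\varepsilon^{m/2p}(\sigma+|M_4|)\le o(1)(\sigma+\mathcal E).$$
Thus $\mathcal E=o(1)\sigma$. The other claims follow by integrating Lemma 2.1 over $\partial M$. ∎

### 2.2 Smoothing

The function $\psi$ is bounded and continuous on the dense open set $M\setminus\mathcal C$. Let $\psi^*$ be its upper semicontinuous envelope on $M$. It is the decreasing limit of a sequence of continuous functions. The next lemma is the Riemannian convolution of Greene and Wu [GW].

**Lemma 2.3.** *Let $v$ be $1$-Lipschitz, locally semiconvex, and smooth outside a compact null subset of the interior. Suppose that $\nabla^2v\ge hg$ a.e., with $h$ continuous. For each $\zeta>0$ there is a smooth $u$, equal to $v$ on a collar of $\partial M$ independent of $\zeta$, such that*
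$$|u-v|\le\zeta,\qquad|\nabla u|\le2,\qquad\nabla^2u\ge(h-\zeta)g .$$
*Moreover, $u$ is supported in the $\zeta$-neighbourhood of the support of $v$.*

*Proof.* Along any smooth curve $c$ in the interior, $(v\circ c)''\ge h|c'|^2-|\nabla_tc'|$ in the sense of distributions. Indeed, in a chart this holds for almost every translate of $c$, by Fubini's theorem and semiconvexity, and it passes to the limit.

Let $u_s(x)$ be the average of $v(\exp_x(s\xi))$ against a radial mollifier in $\xi\in T_xM$. This is a smooth function away from $\partial M$. If $c$ is a unit speed geodesic and $\xi$ is parallel along it, the curve $\exp_{c(t)}(s\xi(t))$ has speed tending to $1$ and acceleration tending to $0$ as $s\to0$, uniformly. This gives the stated bounds for $u_s$ when $s$ is small. Finally, patch $u_s$ with $v$ by a fixed cutoff in a collar where $v$ is smooth; in the patching region $u_s\to v$ in $C^2$. ∎

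### 2.3 The manifold is not thin

**Proposition 2.4.** *If (2.1) holds with $a=0$, then $\sigma\le(n+3)|M_1|$.*

We use the following structure theorem [AG, Theorem 2.2]. Outside a set of Hausdorff dimension at most $n-2$, every point of $\mathcal C$ is joined to $\partial M$ by exactly two minimising geodesics, and it is focal along neither. Near such a point, $\rho=\min(\rho_1,\rho_2)$ with $\rho_i$ smooth and $|\nabla\rho_i|=1$, and $\mathcal C$ is the smooth hypersurface $\{\rho_1=\rho_2\}$.

*Proof.* Let $w=(1-\rho)_+$ and $v=w^2/2$. Then $v$ is semiconvex, and $\mu:=\Delta v$ is a finite signed measure. On $\{\rho<1\}\setminus\mathcal C$,
$$\nabla^2v=d\rho\otimes d\rho-w\nabla^2\rho\ge w(1-\psi)g .$$
Take a continuous $\Psi\ge\psi^*$, and let $u$ be given by Lemma 2.3 with $h=w(1-\Psi)$. On $\partial M$, $u$ is constant and $N(u)=1$. Reilly's formula [Re], Hölder's inequality and Corollary 2.2 give
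$$\int_M\big((\Delta u)^2-|\nabla^2u|^2\big)=\int_M\mathrm{Ric}(\nabla u,\nabla u)+\int_{\partial M}\operatorname{tr}\theta\le(n-1+o(1))\sigma .$$
A symmetric matrix $S\ge sI$ satisfies
$$(\operatorname{tr}S)^2-|S|^2\ge2(n-1)s\operatorname{tr}S-n(n-1)s^2,$$
since the difference of the two sides is $(\operatorname{tr}S_0)^2-|S_0|^2$ with $S_0=S-sI\ge0$.

Apply this with $s=h-\zeta$. The functions $\Delta u$ are bounded below and have integral $\sigma$, so they converge weakly to $\mu$ as measures when $\zeta\to0$. Letting $\zeta\to0$ and then $\Psi\downarrow\psi^*$, we obtain
$$2\int w(1-\psi^*)\,d\mu-n\int_Mw^2(1-\psi)^2\le(1+o(1))\sigma .$$
Integration by parts gives $\int w\,d\mu=\sigma-\int_Mw\ge\sigma-|M_1|$. Corollary 2.2 gives $\int_Mw^2(1-\psi)^2\le|M_1|+o(1)\sigma$. Therefore
$$(1-o(1))\sigma\le(n+2)|M_1|+2\int w\psi^*\,d\mu. \tag{2.4}$$

It remains to bound the last integral. Integrating $-\int\nabla\varphi\cdot\nabla v$ by parts along the normal geodesics gives
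$$\int\varphi\,d\mu=\int_{\partial M}\Big[(\varphi wJ)\big|_{t=\ell}-\int_0^\ell\varphi\,(wJ)'\,dt\Big]dx .$$
This holds for test functions $\varphi$, hence for bounded Borel functions. The first term is the restriction of $\mu$ to $\mathcal C$.

As $\nabla v$ has bounded variation, $\mu$ does not charge $\mathcal H^{n-1}$-null sets. So only the cut points described before the proof contribute. At such a point the unit normal $\mathbf n$ of $\mathcal C$ is parallel to $\nabla\rho_1-\nabla\rho_2$. The two families of geodesics therefore contribute equal densities $w|\nabla\rho_1\cdot\mathbf n|=w|\nabla\rho_2\cdot\mathbf n|$. Moreover, $\psi^*$ is at most the sum of the two one-sided limits of $\psi$. Consequently
$$\int w\psi^*d\mu\le2\int_{\{\ell<1\}}(\psi J)\big|_{t=\ell}\,dx+\int_{\partial M}\int_0^{\min(\ell,1)}\psi\,\big(J+(J')_-\big)\,dt\,dx .$$
For any $s>0$ we have $\psi\le s+s^{2-m}\psi^{m-1}$. Also $\int(J')_-\,dt\le1+CE$. By Lemma 2.1 and Corollary 2.2, the right-hand side is at most $Cs\sigma+s^{2-m}o(1)\sigma$. Letting $s\to0$ slowly with $\varepsilon$, it is $o(1)\sigma$, and (2.4) proves the claim. ∎

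## 3. Immersed charts

This section does not use (2.1).

**Definition 3.1.** An *$\eta$-chart of radius $r$ at $x$* is a smooth immersion $\phi:\overline B_r\to M\setminus\partial M$ with $\phi(0)=x$, such that $g_{ij}=(\phi^*g)_{ij}$ satisfies $\|g_{ij}(r\,\cdot)-\delta_{ij}\|_{W^{2,p}(B_1)}\le\eta$.

We only use values of $\eta$ so small that $\phi$ changes lengths by at most one percent. Then any path which starts at $\phi(z)$ and has length at most $0.9(r-|z|)$ has a unique lift starting at $z$.

**Proposition 3.2.** *There are $\delta_0>0$ and $C$, depending on $n,p$, with the following property. Let $R\le\rho(x)$ and $R^{2p}\langle|\mathrm{Rm}|^p\rangle_{B(x,R)}\le\delta\le\delta_0$. Then there is a $C\delta^{1/p}$-chart $\phi$ of radius $R/200$ at $x$, and*
$$\langle F\circ\phi\rangle_{B_{R/200}}\le C\langle F\rangle_{B(x,R)}\qquad\text{for all Borel }F\ge0 .$$

We prove this after four lemmas.

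### 3.1 Improving a chart

A smooth compact domain $D\subset\overline B_L$ with outward Euclidean normal $\nu$ is called *$L$-admissible* if $y\cdot\nu(y)\ge1/L$ on $\partial D$. Then $(y-z)\cdot\nu(y)>0$ for all $z\in B_{1/L}$, so $D$ is star-shaped with respect to every point of $B_{1/L}$. Such domains are uniformly Lipschitz and uniformly bi-Lipschitz to a ball. Their Sobolev, trace and extension constants depend only on $n,p,L$.

On a domain which is star-shaped with respect to a ball, the regularised Poincaré operator $T$ of [CM, Section 3] satisfies $dT+Td=\mathrm{id}$ on forms of positive degree. It preserves smoothness and is bounded from $W^{k,p}$ to $W^{k+1,p}$. Since $T\omega|_D$ depends only on $\omega|_D$, extension to $B_L$ shows that these bounds are uniform over $L$-admissible domains.

**Lemma 3.3.** *There is $\eta_0(L)>0$ with the following property. Let $g$ be a smooth metric on an $L$-admissible domain $D$, with $\eta:=\|g_{ij}-\delta_{ij}\|_{W^{2,p}}\le\eta_0(L)$. Then there is a diffeomorphism $Y$ from $D$ onto a $2L$-admissible domain, with $Y(0)=0$ and $\|Y-\mathrm{id}\|_{C^1}\le C\eta$, such that*
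$$\|(Y_*g)_{ij}-\delta_{ij}\|_{W^{2,p}}\le C\|\mathrm{Rm}\|_{L^p(D,g)} .$$

*Proof.* Put $\kappa=\|\mathrm{Rm}\|_{L^p}$ and $\beta=\kappa+\eta^2$. The forms $\Gamma^k_j=\Gamma^k_{ij}dx^i$ satisfy $\|\Gamma\|_{W^{1,p}}\le C\eta$. Since $d\Gamma+\Gamma\wedge\Gamma$ is the curvature, $\|d\Gamma\|_{L^p}\le C\beta$. With $A^k_j=T\Gamma^k_j$ and $Q^k_j=Td\Gamma^k_j$ we get
$$\Gamma^k_{ij}=\partial_iA^k_j+Q^k_{ij},\qquad\|A\|_{W^{2,p}}\le C\eta,\qquad\|Q\|_{W^{1,p}}\le C\beta .$$
Let $A^k=A^k_jdx^j$. The symmetry of $\Gamma^k_{ij}$ gives $dA^k=-Q^k_{ij}\,dx^i\wedge dx^j$. Thus $W^k=TA^k$ satisfies
$$\|W\|_{W^{3,p}}\le C\eta,\qquad\|A^k-dW^k\|_{W^{2,p}}=\|TdA^k\|_{W^{2,p}}\le C\beta .$$
It follows that the functions $y^k=x^k+W^k$ have Hessians
$$\nabla^2_{ij}y^k=(\partial_i\partial_jW^k-\Gamma^k_{ij})-\Gamma^l_{ij}\partial_lW^k$$
of $W^{1,p}$-norm at most $C\beta$.

Compose $y$ with an affine map $C\eta$-close to the identity, so that $y(0)=0$ and $G^{kl}:=g(dy^k,dy^l)$ equals $\delta^{kl}$ at $0$. The Hessian bound gives $\|\partial G\|_{W^{1,p}}\le C\beta$, hence $\|G^{kl}-\delta^{kl}\|_{W^{2,p}}\le C\beta$. The map $y$ is a diffeomorphism, being $C^1$-close to the identity, and $G$ is the inverse metric in the coordinates $y$. So we have replaced $\eta$ by some $\eta'\le C_1(\kappa+\eta^2)$.

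We choose $C_1$ valid for all $2L$-admissible domains, and $\eta_0\le1/(4C_1)$. Then $\eta'\le\eta/2$ as long as $\eta>4C_1\kappa$. If $\kappa>0$, finitely many repetitions give the result. The $C^1$-displacements sum to at most $C\eta$, so all the domains remain $2L$-admissible.

If $\kappa=0$, take for $dY^k$ a parallel orthonormal coframe which is $C\eta$-close to $dx^k$ at $0$. Then $\partial_i\partial_jY=\Gamma^l_{ij}\partial_lY$, and Morrey's inequality gives $\|Y-\mathrm{id}\|_{C^1}\le C\eta$. ∎

### 3.2 Extending a chart

**Lemma 3.4.** *If $\eta$ is small and every point of $B(x,80r)$ has an $\eta$-chart of radius $r$, then $x$ has a $C\eta$-chart of radius $40r$.*

*Proof.* Rescale so that $r=1$. Fix a finite chain of smooth convex bodies $\overline B_1=D_0\subset\dots\subset D_I=\overline B_{40}$ and points $z_i\in D_i$ such that $D_{i+1}\setminus D_i\subset z_i+B_{1/4}$. To obtain one, increase the radial function by small multiples of the members of a fine partition of unity on the sphere, one at a time.

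Suppose that $\phi:D_i\to M$ is an immersion with $\phi(0)=x$, whose metric is $C\eta$-close to the Euclidean one in $W^{2,p}$. It suffices to extend $\phi$ to $D_{i+1}$, with a larger $C$.

Let $\phi'$ be an $\eta$-chart of radius $1$ at $\phi(z_i)\in B(x,80)$, and let $K=D_i\cap(z_i+\overline B_{1/2})$. Lifting the segments issued from $z_i$, we write $\phi=\phi'\circ\tau$ on $K$, where $\tau$ is smooth and $\tau(z_i)=0$. The map $\tau$ is a local isometry between the two pulled-back metrics. Hence $\partial\tau$ is everywhere $C\eta$-close to $O(n)$, and
$$\partial_j\partial_k\tau^l=\Gamma^s_{jk}\,\partial_s\tau^l-(\Gamma'^{\,l}_{st}\circ\tau)\,\partial_j\tau^s\partial_k\tau^t . \tag{3.1}$$

Let $K_t=z_i+t(K-z_i)$. If $|\partial\tau-\partial\tau(z_i)|\le1/2$ on $K_t$, then $\tau$ is injective there. A change of variables in (3.1) then gives $\|\partial^2\tau\|_{L^{2p}(K_t)}\le C\eta$, and Morrey's inequality improves $1/2$ to $C\eta$. By continuity in $t$, this holds on all of $K$. Differentiating (3.1), we get $\|\tau-\iota\|_{W^{3,p}(K)}\le C\eta$ for a Euclidean isometry $\iota$ with $\iota(z_i)=0$.

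Extend $\tau-\iota$ to $z_i+\overline B_{1/2}$ by Stein's operator [St, Chapter VI], which is bounded on all the spaces $W^{k,p}$ at once. The extended $\tau$ is a smooth embedding into $B_1$ which is $C\eta$-close to $\iota$ in $W^{3,p}$. The maps $\phi'\circ\tau$ on $D_{i+1}\cap(z_i+B_{1/2})$ and $\phi$ on $D_{i+1}\setminus(z_i+\overline B_{1/4})$ agree on the overlap. Together they give the required extension. ∎

### 3.3 Averages on collapsed balls

**Lemma 3.5.** *If $\phi$ is an $\eta$-chart of radius $r$ at $x$ and $F\ge0$, then $\langle F\circ\phi\rangle_{B_{r/10}}\le C\langle F\rangle_{B(x,r/5)}$.*

*Proof.* We have $\phi(B_{r/10})\subset B(x,r/5)$. Let $k$ be the largest number of preimages in $B_{r/10}$ of a point, and let it be attained at $y$. Any $y'\in B(x,r/5)$ is joined to $y$ by a path shorter than $2r/5$. The $k$ lifts of this path have distinct endpoints, so $y'$ has at least $k$ preimages in $B_r$. Thus $k\,|B(x,r/5)|\le Cr^n$, while $\int_{B_{r/10}}F\circ\phi\le Ck\int_{B(x,r/5)}F$. ∎

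The next lemma is the volume comparison of [PW] for star-shaped sets, as in [Au]. We recall its proof.

**Lemma 3.6.** *Let $r\le R\le\rho(x)$. Let $U\subset B(x,R)$ be a Borel set which contains every minimising geodesic from $x$ to a point of $U$. Then*
$$|U|\le C(R/r)^n|B(x,r)|+CR^{2p}\int_U|\mathrm{Rm}|^p .$$

*Proof.* Use polar coordinates at $x$. On a given ray, let $\mathcal J$ be the Jacobian, and let $l$ be the length of the minimising part which lies in $U$. The function $\chi=(\mathcal J'/\mathcal J-(n-1)/t)_+$ satisfies $\chi'\le-\chi^2/(n-1)-2\chi/t+C|\mathrm{Rm}|$. Since $4p-2\ge n-1$, it follows that
$$(\chi^{2p-1}\mathcal J)'\le-\tfrac{2p-n}{n-1}\,\chi^{2p}\mathcal J+C\chi^{2p-2}|\mathrm{Rm}|\,\mathcal J .$$
Therefore $\int_0^l\chi^{2p}\mathcal J\le C\int_0^l|\mathrm{Rm}|^p\mathcal J$.

The derivative of $(\mathcal J/t^{n-1})^{1/2p}$ is at most $\chi\,\mathcal J^{1/2p}\,t^{-(n-1)/2p}$. By Hölder's inequality, for $s<t<l$,
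$$\frac{\mathcal J(t)}{t^{n-1}}\le C\,\frac{\mathcal J(s)}{s^{n-1}}+CR^{2p-n}\int_0^l|\mathrm{Rm}|^p\mathcal J .$$
Hence $\int_0^l\mathcal J\le C(R/r)^n\int_0^{\min(r,l)}\mathcal J+CR^{2p}\int_0^l|\mathrm{Rm}|^p\mathcal J$. Now integrate over the rays. ∎

*Proof of Proposition 3.2.* Rescale so that $R=1$. Lemma 3.6 and absorption give $|B(x,1)|\le C|B(x,1/4)|$. For $y\in B(x,1/4)$ and $r\le1/2$, the same lemma then gives
$$|B(x,1)|\le C|B(y,1/2)|\le Cr^{-n}|B(y,r)|+C\delta|B(x,1)| .$$
Since $2p>n$, we deduce that
$$r^n|B(x,1)|\le C|B(y,r)|,\qquad r^{2p}\langle|\mathrm{Rm}|^p\rangle_{B(y,r)}\le C\delta . \tag{3.2}$$

Fix a small $\eta_1(n,p)$. Let $S(r)$ be the statement that every point of $B(x,\frac14-4r)$ has an $\eta_1$-chart of radius $r$. Exponential maps show that $S(r)$ holds for all small $r$.

Assume $S(r)$ with $r\le1/40$, and restrict each chart to $\overline B_{r/10}$. By Lemma 3.5 and (3.2), its rescaled curvature has $L^p$-norm at most $C\delta^{1/p}$. Lemma 3.3 turns it into a $C\delta^{1/p}$-chart of radius $r/20$. By Lemma 3.4, every point of $B(x,\frac14-8r)$ then has a $C\delta^{1/p}$-chart of radius $2r$. In particular, $S(2r)$ holds if $\delta_0$ is small.

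By induction over the radii $2^{-j}/20$, the point $x$ has a $C\delta^{1/p}$-chart of radius $1/20$. Restrict it to radius $1/200$. The estimate for $F$ follows from Lemma 3.5 and (3.2). ∎

## 4. A centre for $M$

In this section and the next, we assume (2.1) and
$$\sigma\le\Lambda|M_1|\qquad\text{for some }\Lambda\ge1. \tag{4.1}$$

Off the cut locus, $\nabla^2e^{-\rho}=e^{-\rho}(d\rho\otimes d\rho-\nabla^2\rho)\ge e^{-\rho}(1-\psi-a)g$. By Corollary 2.2 we can fix a continuous $\Psi\ge\psi^*$ with $\int_{M_4}\Psi^m=o(1)\sigma$. Since $e^{-4}>1/60$, Lemma 2.3 gives a smooth function $u$, with $u=1$ on $\partial M$ and $u<1$ in the interior, such that
$$|u-e^{-\rho}|\le\varepsilon,\qquad|\nabla u|\le2,\qquad\nabla^2u\ge\big(\tfrac1{60}-\Psi-a\big)g\ \text{ on }M_4 . \tag{4.2}$$

Let $F=(\mathcal R^p+\Psi^m)\mathbf 1_{M_4}$. Then $\int_MF\le\delta_1^2\sigma$ for some positive $\delta_1=o(1)$. Let $Z_1$ be the union of all components $\Omega$ of the sets $\{u<t\}$, $t\le1$, such that $\langle F\rangle_\Omega>\delta_1$. These components are open, and any two are nested or disjoint. So each compact subset of $Z_1$ is covered by finitely many disjoint ones, and $|Z_1|\le\delta_1\sigma$. We set
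$$Z:=Z_1\cup\{2\le\rho\le4\},\qquad\text{so that}\qquad\int_M(F+\mathbf 1_Z)=o(1)\sigma .$$

**Proposition 4.1.** *Let $r=1/(40\Lambda)$. There is a point $x_0$ with $10r\le\rho(x_0)\le2+r$ such that*
$$\langle F+\mathbf 1_Z\rangle_{B(x_0,r)}=o(1),\qquad u\ge u(x_0)-o(1)\ \text{ on }B(x_0,r).$$

*Proof.* For $A\subset\{\rho\ge10r\}$, let $\widehat A$ be its open $3r$-neighbourhood. We claim that if $G\ge0$ and $\langle G\rangle_{B(x,r)}\ge1$ for all $x\in A$, then
$$|\widehat A|\le C\int_M\big(G+|\mathrm{Rm}|^p\big). \tag{4.3}$$
Indeed, let $\{y_i\}$ be a maximal $2r$-separated subset of $A$. Then $\widehat A\subset\bigcup B(y_i,5r)$. Assign each point of this union to the nearest $y_i$, breaking ties by the smallest index. This partitions the union into sets $U_i\subset B(y_i,5r)$, which are star-shaped in the sense of Lemma 3.6. Hence
$$|U_i|\le C\int_{B(y_i,r)}G+C\int_{U_i}|\mathrm{Rm}|^p .$$
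The balls $B(y_i,r)$ are disjoint, so summing over $i$ gives (4.3).

Fix an integer $k\ge2$, and define subsets of $\{\rho\ge10r\}$ by
$$A_0=\big\{x:\ \langle F+\mathbf 1_Z\rangle_{B(x,r)}\ge1/k\big\},\qquad A_{j+1}=\{x:\ \operatorname{dist}(x,A_j)\le r\}.$$
Apply (4.3) to $A_0$ with $G=k(F+\mathbf 1_Z)$, and to $A_{j+1}$ with $G=\mathbf 1_{\widehat{A_j}}$. This gives $|A_k|=o(1)\sigma$ for fixed $k$. On the other hand, (4.1) and Corollary 2.2 give $|\{10r\le\rho\le1\}|\ge\sigma/(2\Lambda)$. So for small $\varepsilon$ there is a point $z_0\notin A_k$ with $10r\le\rho(z_0)\le1$.

Let $z_{j+1}$ maximise $\rho$ on $\overline B(z_j,r)$. By induction $z_j\notin A_{k-j}$, and hence $z_j\notin A_0$, for $j\le k$. In particular $B(z_j,r)\not\subset Z$, so $\rho(z_j)\notin[2+r,4-r]$. As $\rho(z_j)$ increases by at most $r$ at each step, it stays below $2+r$.

Therefore $\rho(z_{j+1})-\rho(z_j)\le3/k$ for some $j<k$. Take $x_0=z_j$. Then $\rho\le\rho(x_0)+3/k$ on $B(x_0,r)$, and $x_0\notin A_0$. We conclude by using (4.2) and letting $k\to\infty$ slowly as $\varepsilon\to0$. ∎

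## 5. Global coordinates

**Proposition 5.1.** *Assume (2.1) and (4.1). There are $L=L(\Lambda)$ and a diffeomorphism from $M$ onto an $L$-admissible domain $D$ such that, in these coordinates,*
$$\|g_{ij}-\delta_{ij}\|_{W^{2,p}(D)}\le C\|\mathrm{Rm}\|_{L^p(M)}=o(1).$$

The shape of $D$ will be controlled by the following lemma. We put $c=1/200$.

**Lemma 5.2.** *Fix $L'$. Let $D$ be $L'$-admissible and let $\phi:D\to M_4$ be an immersion with $\phi(0)=x_0$. Assume that*
$$\|g_{ij}-\delta_{ij}\|_{W^{2,p}(D)}+\int_DF\circ\phi=o(1),\qquad u\circ\phi\ge u(x_0)-o(1).$$
*Then, writing $u$ for $u\circ\phi$, we have on $D$*
$$|\partial u|\le3,\qquad y\cdot\partial u(y)\ge c|y|^2-o(1). \tag{5.1}$$

*Proof.* The first bound follows from (4.2). So does the inequality $\partial^2u\ge(2c-\omega)I$, where $\omega=C(\Psi+a+|\Gamma|)$. Since $W^{1,p}\subset L^m$, we have $\|\omega\|_{L^m(D)}=o(1)$.

For $y\in D$ and $z\in B_s$ with $s<1/L'$, Taylor's formula gives
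$$u(z)\ge u(y)+\partial u(y)\cdot(z-y)+c|z-y|^2-C\int_0^1\omega(y+t(z-y))\,dt .$$
Average over $z\in B_s$. The mean of $\omega$ on a ball of radius $ts$ is at most $C(ts)^{-n/m}\|\omega\|_{L^m}$. This is integrable in $t$ because $m>n$. Thus
$$y\cdot\partial u(y)\ge c|y|^2+u(y)-u(0)-3s-Cs^{-n/m}\|\omega\|_{L^m}.$$
Let $s\to0$ slowly with $\varepsilon$. ∎

*Proof of Proposition 5.1.* Set
$$r_1=r/200,\qquad\beta=cr_1^2/4,\qquad L=30/(c\beta^2),\qquad t_0=u(x_0)+\beta .$$
For $t\ge t_0$, let $\Omega_t$ be the component of $\{u\le t\}$ which contains $x_0$.

*Step 1: the first chart is injective.* By Propositions 3.2 and 4.1 there is an $o(1)$-chart $\phi$ of radius $r_1$ at $x_0$, with $\int(F+\mathbf 1_Z)\circ\phi=o(1)$. Lemma 5.2 applies to it. Integrating (5.1) along rays gives
$$u(y)\ge u(0)+\tfrac c2|y|^2-o(1).$$
So $D_0=\{y:u(y)\le t_0\}$ is a compact subset of the open ball $B_{r_1}$. It contains $B_{\beta/3}$. For $|y|\ge\beta/3$, (5.1) gives
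$$y\cdot\partial u\ge\tfrac9{10}\,c|y|^2,\qquad\text{and hence}\qquad y\cdot\frac{\partial u}{|\partial u|}\ge\frac1L,\quad|\nabla u|\ge\frac{c\beta}5 . \tag{5.2}$$
Thus $D_0$ is $L$-admissible, and in particular homeomorphic to a closed ball.

The map $\phi:D_0\to\{u\le t_0\}$ is a local homeomorphism on a compact connected set. It is therefore a covering of $\Omega_{t_0}$, and it is the universal covering. By Brouwer's theorem, every deck transformation has a fixed point and so is the identity. Hence $\phi:D_0\to\Omega_{t_0}$ is a diffeomorphism. Since $|\phi^{-1}(Z)|=o(1)$, the interior of $\Omega_{t_0}$ is not contained in $Z$.

*Step 2: self-improvement.* For $t\in[t_0,1]$, let $P(t)$ be the conjunction of the following statements.

- There is a diffeomorphism $\phi:D\to\Omega_t$, with $D$ an $L$-admissible domain, $\phi(0)=x_0$ and $\|g_{ij}-\delta_{ij}\|_{W^{2,p}(D)}\le\eta_0(L)$.
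- We have $\partial\Omega_t=\Omega_t\cap\{u=t\}$ and $\min_{\Omega_t}u=\min_{\Omega_{t_0}}u$.

Step 1 proves $P(t_0)$. Assume $P(t)$. Then $u\ge u(x_0)-o(1)$ on $\Omega_t$, so $\Omega_t\subset M_4$ by (4.2). The interior of $\Omega_t$ is a component of $\{u<t\}$ which is not contained in $Z_1$. By the definition of $Z_1$,
$$\int_{\Omega_t}F\le\delta_1|\Omega_t|\le C\delta_1=o(1).$$
Lemma 3.3 provides a new diffeomorphism $\phi:D\to\Omega_t$, with $D$ now $2L$-admissible, such that
$$\|g_{ij}-\delta_{ij}\|_{W^{2,p}(D)}\le C\|\mathrm{Rm}\|_{L^p(\Omega_t)}=o(1). \tag{5.3}$$
Lemma 5.2 applies to this map, and (5.1) gives $|y|\le4/c\le L$ on $D$. On $\partial D$ we have $u=t\ge u(0)+\beta$, so $|y|\ge\beta/3$ and (5.2) holds. Hence the new domain is again $L$-admissible, and
$$\partial\Omega_t\subset\mathcal K:=\{u\ge t_0,\ |\nabla u|\ge c\beta/5\}.$$
None of the $o(1)$ terms in this step depends on $t$.

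*Step 3: continuation.* Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $\mathcal K$, and equal to $0$ near $x_0$ and near the critical points of $u$. Extend $g$ and the vector field $\chi\nabla u/|\nabla u|^2$ to a closed manifold containing $M$, and let $\Theta_s$ be the flow of this field.

Choose $h>0$ so that the flow lines from $\mathcal K$ remain in $\{\chi=1\}$ until time $h$, or until they leave $M$. We also require $\|\Theta_s^*g-g\|_{C^2(M,g)}\le\varepsilon$ for $0\le s\le h$. The number $h$ depends on $M$ and $u$, but not on $t$.

Assume $P(t)$, and let $s=\min(h,1-t)$. Along the flow, $u$ increases at the rate $\chi\in[0,1]$. So $\Theta_s(\Omega_t)$ is a smooth compact connected domain in $M$ which contains $x_0$. We have $u<t+s$ in its interior, while $u=t+s$ and $\nabla u\ne0$ on its boundary. It is therefore open and closed in $\{u\le t+s\}$, and it equals $\Omega_{t+s}$. The minimum of $u$ is unchanged.

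With $\phi$ the improved map of Step 2, the metric in the parametrisation $\Theta_s\circ\phi$ is $o(1)$-close to the Euclidean one in $W^{2,p}(D)$. This proves $P(t+s)$.

After finitely many steps we reach $P(1)$. Since $M$ is connected, $\Omega_1=M$, and (5.3) is the desired estimate. ∎

## 6. Proof of Theorems 1.1 and 1.2

Assume (1.2). By Proposition 2.4, (4.1) holds with $\Lambda=n+3$. We identify $M$ with the domain $D$ of Proposition 5.1. In particular $\sigma\le C$, so that
$$\kappa_0:=\|\mathrm{Rm}\|_{L^p}+\|\theta-\gamma\|_{L^q}=o(1).$$
We also set $\kappa_1:=\|\mathrm{Rm}\|_{L^p}+\|\theta-\gamma\|_{W^{1-1/p,p}}$.

**Lemma 6.1.** *After a translation, $\partial D=\{e^{f(\xi)}\xi:\xi\in\mathbb S^{n-1}\}$ with $\|f\|_{C^{1,\alpha}}\le C\kappa_0$. If $\kappa_1\le1$, then also $\|f\|_{W^{3-1/p,p}(\mathbb S^{n-1})}\le C\kappa_1$.*

*Proof.* Let $z(y)=\nu(y)-y$ on $\partial D$, and let $|\nu|_g=(g^{ij}\nu_i\nu_j)^{1/2}$. For $X,Y$ tangent to $\partial D$ we have $|\nu|_g\,\theta(X,Y)=\partial_X\nu\cdot Y-\Gamma^k_{ij}X^iY^j\nu_k$. The vector $\partial_Xz$ is tangent to $\partial D$, and so it is determined by
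$$\partial_Xz\cdot Y=|\nu|_g(\theta-\gamma)(X,Y)+\big(|\nu|_g\,g_{ij}-\delta_{ij}+\Gamma^k_{ij}\nu_k\big)X^iY^j . \tag{6.1}$$
The trace operator maps $W^{1,p}(D)$ into $L^{2p-1}(\partial D)$. Translate $D$ so that $z$ has mean zero. Since $\partial D$ is uniformly bi-Lipschitz to the sphere, the Poincaré and Morrey inequalities give, for $n-1<s\le2p-1$,
$$\|z\|_{L^\infty}+\|z\|_{W^{1,s}(\partial D)}\le C_s\big(\|\mathrm{Rm}\|_{L^p}+\|\theta-\gamma\|_{L^s}\big). \tag{6.2}$$

Take $s=m-1\le q$. Then $|y|$ and $y\cdot\nu$ are $C\kappa_0$-close to $1$ on $\partial D$. So $\partial D$ is a radial graph $e^f\xi$ with $|f|\le C\kappa_0$. Its normal $\nu=e^f\xi+z$ is parallel to $\xi-\nabla f$. Writing $z^\top$ for the part of $z$ orthogonal to $\xi$, this means that
$$\nabla f=-\frac{z^\top}{e^f+z\cdot\xi}. \tag{6.3}$$
Hence $\|f\|_{C^{1,\alpha}}\le C\|f\|_{W^{2,m-1}}\le C\kappa_0$.

Now let $\kappa_1\le1$. If $S$ is an extension of $\theta-\gamma$, then $\|S\|_{L^{2p}}\le C\|S\|_{W^{1,p}(M)}$ by the Sobolev inequality for $|S|$. Since $\Gamma$ is bounded in $L^{2p}$, the components satisfy $\|S_{ij}\|_{W^{1,p}(D)}\le C\|S\|_{W^{1,p}(M)}$. Thus the boundary values of $(\theta-\gamma)_{ij}$, $g_{ij}-\delta_{ij}$ and $\Gamma^k_{ij}$, seen as functions on $\mathbb S^{n-1}$, have norm at most $C\kappa_1$ in $L^{2p-1}$ and in $W^{1-1/p,p}$. By (6.2) with $s=2p-1$ and by (6.3),
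$$\|z\|_{W^{1,2p-1}}+\|f\|_{W^{2,2p-1}}\le C\kappa_1 .$$

Formula (6.1) expresses $\nabla z$ linearly in these three boundary values. The coefficients are smooth functions of $(\xi,f,\nabla f,g_{ij})$, so they are bounded in $W^{1,2p-1}(\mathbb S^{n-1})$. As $2p-1>\max(n-1,p)$, such functions are multipliers of $L^p$ and of $W^{1,p}$. By interpolation they are multipliers of $W^{1-1/p,p}$. Therefore $\|\nabla z\|_{W^{1-1/p,p}}\le C\kappa_1$.

The derivative of (6.3) expresses $\nabla^2f$ linearly in $(z,\nabla z)$, with coefficients which are again bounded in $W^{1,2p-1}$. This gives the second estimate. ∎

*Proof of Theorem 1.1.* Below, the estimates involving $\kappa_1$ are claimed only when $\kappa_1\le1$. We use the Schauder and $L^p$ estimates for the Dirichlet problem of the Euclidean Laplacian $\Delta_0$ on $\mathbb B^n$ [GT, Chapters 8 and 9].

Let $\Xi$ be the $\Delta_0$-harmonic extension of $\xi\mapsto e^{f(\xi)}\xi$. By Lemma 6.1,
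$$\|\Xi-\mathrm{id}\|_{C^{1,\alpha}}\le C\kappa_0,\qquad\|\Xi-\mathrm{id}\|_{W^{3,p}}\le C\kappa_1 .$$
So $\Xi$ is a diffeomorphism from $\mathbb B^n$ onto $D$. Let $\hat g=\Xi^*g$ and $P^{ij}=\sqrt{\det\hat g}\,\hat g^{ij}-\delta^{ij}$. Both $\hat g_{ij}-\delta_{ij}$ and $P$ have norm at most $C\kappa_0$ in $C^\alpha$, and at most $C\kappa_1$ in $W^{2,p}$.

Let $x^k+v^k$ be the $\hat g$-harmonic function with boundary values $x^k$. Then $v$ is smooth, vanishes on the sphere, and solves
$$\Delta_0v^k=-\partial_i\big(P^{ij}(\delta_j^k+\partial_jv^k)\big).$$
Using the product estimate $\|AB\|_{W^{2,p}}\le C\|A\|_{W^{2,p}}\|B\|_{L^\infty}+C\|A\|_{L^\infty}\|B\|_{W^{2,p}}$, we obtain
$$\|v\|_{C^{1,\alpha}}\le C\kappa_0\big(1+\|v\|_{C^{1,\alpha}}\big),\qquad\|v\|_{W^{3,p}}\le C\kappa_1\big(1+\|\partial v\|_{L^\infty}\big)+C\kappa_0\|v\|_{W^{3,p}} .$$
Since $\kappa_0$ is small, $\|v\|_{C^{1,\alpha}}\le C\kappa_0$ and $\|v\|_{W^{3,p}}\le C\kappa_1$.

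The map $\mathrm{id}+v$ is $C^1$-close to the identity and fixes the sphere, so it is a diffeomorphism of $\mathbb B^n$. Hence $\Phi=(\mathrm{id}+v)\circ\Xi^{-1}$ is a diffeomorphism from $M$ onto $\mathbb B^n$ with harmonic components. The bounds on $\hat g$ and $v$ give (1.3) and (1.4). ∎

*Proof of Theorem 1.2.* Let $S$ be an extension of $\theta-\gamma$ with $\|S\|_{W^{1,p}}\le2\varepsilon_0$. Put $a=(|S|^2+\zeta^2)^{1/2}$, with $\zeta>0$ so small that $\|a\|_{W^{1,p}}\le3\varepsilon_0$. Take $q=2p-1$. Then $b=0$, and the left-hand side of (2.1) is at most $C\varepsilon_0^p\le C\Lambda\varepsilon_0^p\,\sigma$.

Let $\widetilde N$ be an extension of $N$ with $\|\widetilde N\|_{W^{1,p}}\le2\Lambda$. Then
$$\sigma=\int_M\operatorname{div}\big((1-\rho)_+\widetilde N\big)\le C\Lambda\,|M_1|^{1-1/p}.$$
Since $\sigma\ge1/\Lambda$, this gives (4.1) with a constant $\Lambda'(n,p,\Lambda)$.

Proposition 5.1 therefore applies. In its coordinates, the trace inequality gives
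$$\|\theta-\gamma\|_{L^{2p-1}(\partial M)}\le\|a\|_{L^{2p-1}(\partial M)}\le C(n,p,\Lambda)\,\varepsilon_0 .$$
So (1.2) holds with $q=2p-1$ if $\varepsilon_0(n,p,\Lambda)$ is small. The estimate now follows from (1.4) and $W^{2,p}\subset L^\infty$, with a constant depending only on $n$ and $p$. The last assertion of the theorem is Example 7.1. ∎

## 7. Optimality

**Example 7.1 (flat slabs).** Let $M=\mathbb T^{n-1}\times[0,h]$, where the flat torus has area $A$. Then $\mathrm{Rm}=0$ and $\theta=0$. The left-hand side of (1.2) equals $(n-1)^{q/2}|\partial M|$, whatever the value of $A$. So the right-hand side of (1.2) is optimal up to a constant factor.

The tensor $\gamma$ extends as a parallel tensor, so $\|\theta-\gamma\|_{W^{1-1/p,p}}\le C(Ah)^{1/p}$. Taking $A=1$ and $h\to0$ shows that Theorem 1.2 fails without the bound on $N$. If $h=1$ and $A\to0$, then also $\|N\|_{W^{1-1/p,p}}\to0$, so it fails without the bound on $|\partial M|^{-1}$.

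**Example 7.2 (subcritical exponents).** Take a metric on $\mathbb R^n\#\mathbb T^n$ which is Euclidean outside a compact set. Shrink it by a factor $s$ and cut along the unit sphere. Then $\theta=\gamma$ and $\int|\mathrm{Rm}|^p=Cs^{n-2p}$, which tends to $0$ if $p<n/2$.

For $M=\mathbb B^n\setminus B_s$ we have $\mathrm{Rm}=0$ and $\int|\theta-\gamma|^q\le Cs^{n-1-q}$, which tends to $0$ if $q<n-1$. None of these manifolds is a ball.

**Example 7.3 (the exponent $p=n/2$).** Let $\chi$ be smooth and non-increasing, with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. On $\mathbb B^n$, let
$$g=e^{2w}\delta,\qquad w=j\,\chi(j^{-4}t),\qquad t=\log|x| .$$
Then $\theta=\gamma$. The derivatives of $w$ are supported in a $t$-interval of length $j^4$, where $|\partial^2w|+|\partial w|^2\le Cj^{-3}|x|^{-2}$. So $\int|\mathrm{Rm}|^{n/2}\le Cj^{4-3n/2}\to0$ as $j\to\infty$ if $n\ge3$. If $n=2$, then $\int|\mathrm{Rm}|=C\int|w''(t)|\,dt\le Cj^{-3}\to0$.

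Let $H$ be $g$-harmonic with $|H|\le1$, and let $\varphi(t)=\int_{\mathbb S^{n-1}}H(e^t\xi)\,\xi^i\,d\xi$. Then
$$(\varphi'-\varphi)'=-(n-1)(\varphi'-\varphi)-(n-2)\,w'\varphi' .$$
Near $t=-\infty$ we have $\varphi=Ae^t$, where $A$ is a fixed positive multiple of $\partial_iH(0)$. Suppose that $A>0$. Since $w'\le0$, the inequalities $\varphi'\ge\varphi>0$ persist up to $t=0$, and so $A\le\varphi(0)\le C$. Applying this to $\pm H$ gives $|\partial H(0)|\le C$, that is, $|\nabla H|_g(0)\le Ce^{-j}$.

Thus in any harmonic coordinates with values in $\mathbb B^n$, the coefficients $g^{ii}$ tend to $0$ at the centre. So Theorem 1.1 fails for $p=n/2$.
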